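\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ul}[1]{\mathbf{#1}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet~$\underline{#1}}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)}}

\begin{document}

\title{The smoothness threshold for multiplication tables in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_k(N,y)$ count the distinct products of $k$ $y$-smooth integers up to $N$. Sabuncu and T\'afula proved that $M_k(N,y)\sim\Psi(N^k,y)$ uniformly in $k$ when $y=o(\log N)$, and asked how large $y$ can be. We answer this question. The asymptotic holds for all $y\leq\exp((1-\eps)\sqrt{\log N})$ and fails for all $y\geq\exp((C_0+\eps)\sqrt{\log N})$, where $C_0=1.8305\ldots$. Both constants are optimal. Between them, the outcome depends on the fractional part of $\log N/\log y$, and we find the dividing curve. We also show that the size of the unrestricted $k$-dimensional table is a polynomial in $k$ once $k\geq\exp(CN^{1/3}/\log N)$.
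\end{abstract}

\maketitle

\section{Introduction}
Write $M_k(N)$ for the number of integers of the form $x_1\cdots x_k$ with $1\leq x_i\leq N$. The case $k=2$ is the multiplication table problem of Erd\H{o}s. The order of magnitude of $M_k(N)$ was found by Ford \cite{For} for $k=2$ and by Koukoulopoulos \cite{Kou} for each fixed $k\geq3$; in every case the table misses almost all integers up to $N^k$.

At the other extreme, fix $N$. Limbach, Scheidweiler and Triesch \cite{LST} deduced from Khovanskii's theorem \cite{Kho} that $M_k(N)$ is a polynomial in $k$ of degree $\pi(N)$ from some least value $k=k_N$ onwards. Sabuncu and T\'afula \cite{ST} then proved that its leading coefficient is $\exp((2\pi+o(1))\sqrt N/\log N)/\pi(N)!$. They raised two further questions, one about smooth numbers and one about $k_N$. We answer the first and make progress on the second.

\subsection{The smoothness threshold}
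Let $\Psi(x,y)$ count the $y$-smooth integers up to $x$, and let $M_k(N,y)$ count the products of $k$ $y$-smooth integers up to $N$. Clearly $M_k(N,y)\leq\Psi(N^k,y)$. It is shown in \cite[Theorem 1.1]{ST} that, if $y=o(\log N)$, then
\begin{equation}\label{full}
M_k(N,y)\sim\Psi(N^k,y)\qquad\text{uniformly for }k\geq1,
\end{equation}
and the Problem in \cite[\S1.2]{ST} asks how large $y$ can be in \eqref{full}. For the single dimension $k=2$, Mehdizadeh \cite{Meh} had reached $y=\exp((\log N)^{1/3-o(1)})$.

The answer involves the function
\[ \ell(q):=\int_0^1q^t\dd t=\frac{1-q}{\log(1/q)}, \]
which is continuous, increasing and strictly concave on $[0,1]$, with $\ell(0)=0$ and $\ell(1)=1$. Put
\[ \tau_0:=\max_{0\leq q\leq1}(\ell(q)-q)=0.2984\ldots,\qquad C_0:=\tau_0^{-1/2}=1.8305\ldots. \]

\begin{thm}\label{main}
Fix $\eps>0$, and let $N\to\infty$ with $2\leq y=y(N)\leq N$.
\begin{enumerate}
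\item If $y\leq\exp((1-\eps)\sqrt{\log N})$, then \eqref{full} holds.
\item If $y\geq\exp((C_0+\eps)\sqrt{\log N})$, then
\begin{equation}\label{empty}
\inf_{k\geq1}\frac{M_k(N,y)}{\Psi(N^k,y)}\to0.
\end{equation}
\item For every $c\in(1,C_0)$, each of \eqref{full} and \eqref{empty} holds for some function $y=\exp((c+o(1))\sqrt{\log N})$.
\end{enumerate}
\end{thm}

Letting $k\to\infty$ in (i) shows that the leading coefficient of the Khovanskii polynomial of $M_k(N,y)$ is asymptotic to $\frac1{\pi(y)!}\prod_{p\leq y}\frac{\log N}{\log p}$ in the same range. This was known for $y=o(\log N)$ \cite[Lemma 2.1]{ST}.

We can also say which of the two behaviors occurs in (iii). Throughout, put
\[ u:=\frac{\log N}{\log y}. \]
For $0\leq\tau\leq\tau_0$, let $q_\tau$ be the largest solution in $[0,1]$ of $\ell(q)-q=\tau$, and define
\[ W(\tau):=\begin{cases}\tau+q_\tau,&0\leq\tau\leq\tau_0,\\ \tau,&\tau_0<\tau\leq1.\end{cases} \]
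Thus $W$ decreases from $1$ to $0.4648\ldots$ on $[0,\tau_0]$, drops to $\tau_0$, and then climbs back to $1$.

\begin{thm}\label{curve}
Let $N\to\infty$ along a sequence, with $2\leq y\leq N$, and suppose that
\[ \frac{\log N}{(\log y)^2}\to w\in[0,\infty],\qquad\lceil u\rceil-u\to\tau\in[0,1]. \]
\begin{enumerate}
\item If $w>W(\tau)$, then \eqref{full} holds.
\item If $w<W(\tau)$ and $\tau\neq\tau_0$, or if $w<\tau$, then \eqref{empty} holds.
\end{enumerate}
\end{thm}

The two limits always exist along a subsequence. So the only cases left undecided are those on the graph of $W$, including its vertical jump.

\subsection{A zero--one law in each dimension}
Both theorems come from a criterion for individual $k\geq2$. Put
\[ \theta:=\frac{u}{\log\min(k,y)},\qquad q:=\{u+\theta\}. \]

\begin{thm}\label{zeroone}
Fix $0<\eps<1$. The following hold as $N\to\infty$, uniformly in the range
\begin{equation}\label{range}
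k\geq2,\qquad 2\leq y\leq N,\qquad ku\geq(\log N)^\eps.
\end{equation}
\begin{enumerate}
\item If $\theta\geq1+\eps$, or if $q\geq\eps$ and $\theta\geq\ell(q)+\eps$, then $M_k(N,y)\sim\Psi(N^k,y)$.
\item If $\theta\leq(1-\eps)\ell(q)$ and $\|u+\theta\|\geq\eps\theta$, then $M_k(N,y)=o(\Psi(N^k,y))$.
\end{enumerate}
\end{thm}

For fixed $k$, part (i) covers all $y\leq\exp((\log N)^{1-\eps})$, which extends the range of \cite{Meh}. Some lower bound on $ku$ is necessary, since for fixed $k$ and $u$ we have $M_k(N)=o(N^k)$ while $\Psi(N^k,y)\gg N^k$.

The criterion $\theta>\ell(q)$ comes from a packing problem. An integer lies in the table when its prime factors can be distributed among $k$ bins, each with product at most $N$. For bounded $\theta$, a typical $y$-smooth $n\leq N^k$ has $u+\theta+o(1)$ prime factors per bin, and the suitably scaled quantities $\log(y/p)$ follow an exponential law of mean $1$. In the most even distribution, a proportion $q$ of the bins receive one more prime than the others. To fit, the primes in these bins need scaled mean $1+(1-q)/\theta$, whereas the smallest available primes have scaled mean $1+\log(1/q)$. Comparing the two gives the criterion.

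The main work is to show that there is no other obstruction. The greedy factorization of \cite{ST} may lose a factor $y$ in each bin, while for $k\leq y$ we may be unable to afford even a factor $y^{1/k}$. We therefore use the absorbing method, in the spirit of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. We set aside a few products of primes whose logarithms encode digits in base $k$, and pack the other primes approximately. A theorem of Hall \cite{Hal} on abelian groups then lets us distribute the reserved products so as to cancel all $k$ errors at once. Perfect packings of random items, and the balancing of rows by permuting columns, have been studied for other size distributions in \cite{CCG,CY,RT}; we use no results from those papers.

\subsection{The onset of polynomial behavior}
Darda and Hujdurovi\'c \cite{DH} asked whether $M_k(N)$ is a polynomial in $k$. The general bound of Granville, Smith and Walker \cite{GSW}, combined with the volume estimate of \cite{ST}, gives $\log k_N\leq(2\pi+o(1))\sqrt N/\log N$. Limbach, Scheidweiler and Triesch \cite{LST} asked whether the structure of this particular table allows a better bound. It does.

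\begin{thm}\label{khov}
We have $\log k_N\ll N^{1/3}/\log N$.
\end{thm}

We do not prove a lower bound for $k_N$.

\begin{ntt}
The letter $p$ denotes a prime, $v_p(n)$ is the exponent of $p$ in $n$, and $\Omega(n):=\sum_pv_p(n)$. We write $\{t\}$ for the fractional part of $t$ and $\|t\|$ for its distance to $\Z$. The unit mass at $s$ is $\delta_s$, and $\widehat\nu(t):=\int e^{its}\dd\nu(s)$.
\end{ntt}

\section{Typical smooth numbers}
To prove Theorem \ref{zeroone}, it suffices to show that every sequence of admissible triples $(N,y,k)$ with $N\to\infty$ has a subsequence along which the conclusion holds. We fix such a sequence and pass to subsequences freely. All limits are taken along it, and implied constants may depend on $\eps$ and on the limiting values of the parameters. If $y$ is bounded, then $\theta\to\infty$ and \cite[Theorem 1.1]{ST} applies, so we assume $y\to\infty$. Put
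\[ x:=N^k,\qquad U:=\min\Big(ku,\frac y{\log y}\Big), \]
and fix an integer $A\geq3+1/\eps$. By \eqref{range}, we have $U\to\infty$ and $\log y\leq U^{1/\eps}$.

Let $\zeta(s,y):=\prod_{p\leq y}(1-p^{-s})^{-1}$. Let $\alpha>0$ be the point minimizing $x^s\zeta(s,y)$, so that
\begin{equation}\label{saddle}
\sum_{p\leq y}\frac{\log p}{p^\alpha-1}=\log x,
\end{equation}
and let $\sigma_2$ be the second derivative of $\log\zeta(s,y)$ at $\alpha$. Hildebrand and Tenenbaum \cite[Theorems 1 and 2]{HT} proved that, as $y$ and $\log x/\log y$ tend to infinity,
\begin{equation}\label{HT}
\Psi(x,y)\sim\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{2\pi\sigma_2}},\quad
\alpha\sim\frac{\log(1+y/\log x)}{\log y},\quad
\sigma_2\sim\Big(1+\frac{\log x}y\Big)\log x\log y.
\end{equation}
Treating $y\geq\log x$ and $y<\log x$ separately, we deduce that
\begin{equation}\label{HT2}
x^\alpha\zeta(\alpha,y)\ll\Psi(x,y)\sqrt U\log y,\qquad k\alpha\ll U\ll\alpha\log x.
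\end{equation}

\subsection{Sums over primes}
Define
\[ \xi:=(1-\alpha)\log y,\qquad s_p:=(1-\alpha)\log(y/p),\qquad\lambda_p:=\frac1{p^\alpha-1}. \]

\begin{lem}\label{weights}
We have $\xi\sim\log U$, and
\[ \max_{p\leq y}(1+\lambda_p)\ll\frac{ku\xi}U,\qquad\sum_{p\leq\sqrt y}\lambda_p\ll\frac{ku}{U^{1/3}}. \]
For every fixed continuous function $f$ of at most polynomial growth,
\[ \frac1{ku}\sum_{\sqrt y<p\leq y}\lambda_pf(s_p)\to\int_0^\infty f(s)e^{-s}\dd s. \]
\end{lem}
\begin{proof}
For fixed $K>0$, replacing $\alpha$ by $1-K/\log y$ makes the sum in \eqref{saddle} $O_K(\log y)=o(\log x)$. The sum decreases with $\alpha$, so $\xi\to\infty$. Also $\xi<\log y$.

For real $2\leq z\leq y$, put $s:=(1-\alpha)\log(y/z)$, $\lambda(z):=1/(z^\alpha-1)$ and
\[ B:=\frac1{1-y^{-\alpha}},\qquad\rho(z):=\frac{1-y^{-\alpha}}{1-z^{-\alpha}}. \]
Then
\begin{equation}\label{lambda}
\lambda(z)=Be^\xi\rho(z)\frac{e^{-s}}z,\qquad1+\lambda(z)=B\rho(z),\qquad1\leq\rho(z)\leq\frac{\log y}{\log z}=\frac\xi{\xi-s},
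\end{equation}
the last inequality by concavity of $1-e^{-t}$. Moreover $\rho(z)\ll\xi$, because $\rho(z)\ll1$ if $\alpha\geq1/2$, and $\log y\leq2\xi$ otherwise.

The prime number theorem gives $\xi\sum_{p\leq y,\,s_p\leq s}1/p=\xi\log\frac\xi{\xi-s}+o(1)$ uniformly for $0\leq s\leq\xi/2$. Hence the measure $\xi\sum_{\sqrt y<p\leq y}p^{-1}\delta_{s_p}$ tends to Lebesgue measure on bounded subintervals of $[0,\infty)$, and gives mass $O(1)$ to every unit interval. By \eqref{lambda},
\[ \sum_{\sqrt y<p\leq y}\lambda_pf(s_p)=\frac{Be^\xi}\xi\bigg(\int_0^\infty f(s)e^{-s}\dd s+o(1)\bigg), \]
while $\lambda_p\ll B\xi e^{\xi/2}/p$ for $p\leq\sqrt y$. Inserting these estimates into \eqref{saddle}, with $\log p=(1-s_p/\xi)\log y$, yields
\begin{equation}\label{Bxi}
Be^\xi/\xi\sim ku.
\end{equation}
This proves the last assertion. By \eqref{HT}, $B\asymp\max(1,(\log x)/y)=ku/U$. Thus $e^\xi/\xi\asymp U$, so $\xi\sim\log U$, and the bound for $1+\lambda_p$ follows from \eqref{lambda}. Finally, $\log\log y\ll\xi$, so $\sum_{p\leq\sqrt y}\lambda_p\ll B\xi^2e^{\xi/2}\ll kuU^{-1/3}$.
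\end{proof}

If $\theta$ is bounded, then $u\ll\log k$ and $k\to\infty$, so $\log U\sim\log\min(k,y)$. In general, $\log U\leq\log\min(k,y)+\log u$. Therefore
\begin{equation}\label{theta}
u/\xi\sim\theta\quad\text{if }\theta=O(1),\qquad u/\xi\to\infty\quad\text{if }\theta\to\infty.
\end{equation}

We also need the primes to be well distributed at very fine scales. Put
\[ F(t):=\frac1{ku}\sum_{\sqrt y<p\leq y}\lambda_pe^{its_p}. \]

\begin{lem}\label{fourier}
For fixed $b\geq4A+1$, uniformly for $K\geq1$,
\[ \int_{K\leq|t|\leq U^A}|F(t)|^b\dd t\ll\frac1K+\frac1{\log y}. \]
\end{lem}
\begin{proof}
We use a standard consequence of the Vinogradov--Korobov zero-free region (cf.\ \cite[Lemma 6]{HT}): for every fixed $R>0$,
\[ \sum_{p\leq z}p^{-it}=\int_2^z\frac{v^{-it}}{\log v}\dd v+O_R\Big(\frac z{(\log z)^R}\Big)\qquad(|t|\leq z^R). \]
On $[\sqrt y,y]$ the function $\lambda(z)$ is decreasing, and $z\lambda(z)\ll ku\xi$ by \eqref{lambda} and \eqref{Bxi}. In particular $\int_{\sqrt y}^yz|\lambda'(z)|\dd z\ll ku(\log y)^2$. Partial summation with $R=4A+5$, followed by the change of variable from $z$ to $s$, gives for $|t|\leq U^A\leq y^A$
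\[ F(t)=\frac{Be^\xi}{ku\xi}\int_0^{\xi/2}\frac{\xi\rho(z)}{\xi-s}\,e^{-(1-it)s}\dd s+O\big((\log y)^{-4A-3}\big). \]
The factor $\xi\rho(z)/(\xi-s)$ increases with $s$ and lies in $[1,4]$. Integrating by parts,
\begin{equation}\label{pointwise}
F(t)\ll(1+|t|)^{-1}+(\log y)^{-4A-3}.
\end{equation}

Up to a factor of modulus one, $F(t)^{2A}=\sum_ma_mm^{-i(1-\alpha)t}$, where $y^A<m\leq y^{2A}$ and $a_m\ll\xi^{2A}/m$. The mean value theorem $\int_{-T}^T|\sum a_mm^{-it}|^2\dd t\ll\sum(T+m)|a_m|^2$ of \cite{MV} therefore gives
\[ \int_{|t|\leq U^A}|F(t)|^{4A}\dd t\ll\frac{\xi^{4A}\log y}{1-\alpha}\ll(\log y)^{4A+2}. \]
According to which term dominates in \eqref{pointwise}, we have $|F(t)|^b\ll(1+|t|)^{-2}+(\log y)^{-4A-3}|F(t)|^{4A}$. Integrating this proves the lemma.
\end{proof}

\subsection{The prime factors of almost all smooth numbers}
For a $y$-smooth integer $n$, let
\[ \nu_n:=\frac1{ku}\sum_{p\leq y}v_p(n)\delta_{s_p}. \]
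Call $n$ \emph{typical} if
\begin{gather}
(1-U^{-1/2})\log x\leq\log n\leq\log x-kU^{-2},\label{T1}\\
\int s^3\dd\nu_n(s)\leq7,\qquad|\widehat\nu_n(t)-F(t)|\leq U^{-1/4}\quad(|t|\leq U^A).\label{T2}
\end{gather}

\begin{lem}\label{typical}
There are $(1+o(1))\Psi(x,y)$ typical integers.
\end{lem}
\begin{proof}
By Rankin's inequality, at most $x^{\alpha(1-U^{-1/2})}\zeta(\alpha,y)$ smooth integers violate the lower bound in \eqref{T1}. This is $o(\Psi(x,y))$ by \eqref{HT2}.

For the upper bound, put $x':=xe^{-k/U^2}$, and let $\alpha',\sigma_2'$ be the corresponding parameters. Since $\log x'\sim\log x$, \eqref{HT} gives $\alpha'\sim\alpha$ and $\sigma_2'\sim\sigma_2$. By the minimality of $\alpha$ and by \eqref{HT2},
\[ (x')^{\alpha'}\zeta(\alpha',y)\geq e^{-k\alpha'/U^2}x^\alpha\zeta(\alpha,y)=(1+o(1))x^\alpha\zeta(\alpha,y). \]
Hence $\Psi(x',y)\sim\Psi(x,y)$.

For \eqref{T2} we use the usual saddle-point model (compare \cite{DT}), in which a $y$-smooth integer $n$ has probability $n^{-\alpha}/\zeta(\alpha,y)$. By \eqref{HT2}, an event of probability $P$ contains $O(P\,\Psi(x,y)\sqrt U\log y)$ integers up to $x$. In this model the $v_p(n)$ are independent geometric variables with means $\lambda_p$. Put $\Lambda:=\max_p(1+\lambda_p)$. For real $|t|\leq1/(4\Lambda)$,
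\[ \mathbb E\,e^{tv_p(n)}=\frac1{1-\lambda_p(e^t-1)}\leq\exp(\lambda_pt+4\Lambda\lambda_pt^2). \]
By Lemma \ref{weights}, $\sum_p\lambda_p\leq2ku$ and $\Lambda\ll ku\xi/U$. Given real numbers $|f_p|\leq1$, Markov's inequality with $t=\pm U^{-1/3}/(16\Lambda)$ shows that
\[ \mathbb P\bigg(\Big|\sum_{p\leq y}f_p(v_p(n)-\lambda_p)\Big|>\frac{ku}{U^{1/3}}\bigg)\leq2\exp\Big(-\frac{ku}{32\Lambda U^{2/3}}\Big)\ll\exp(-U^{1/4}). \]
Apply this with $f_p=(s_p/\xi)^3$, and with $f_p=\cos ts_p$ and $f_p=\sin ts_p$ for each $t\in U^{-1}\Z$ with $|t|\leq U^A$. The exceptional events contain $o(\Psi(x,y))$ integers up to $x$ in total. Outside them, Lemma \ref{weights} gives $\int s^3\dd\nu_n=6+o(1)$, and $\widehat\nu_n(t)=F(t)+O(U^{-1/3})$ at the chosen points $t$. The latter estimate extends to all $|t|\leq U^A$, because $\widehat\nu_n$ and $F$ have derivative $O(\xi)$.
\end{proof}

\section{Factoring into \texorpdfstring{$k$}{k} parts}
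In view of Lemma \ref{typical}, Theorem \ref{zeroone} is a consequence of the following statement.

\begin{prop}\label{factor}
Let $N$ be large and let $n$ be typical.
\begin{enumerate}
\item Under the hypothesis of Theorem \ref{zeroone}\textup{(i)}, we can write $n=d_1\cdots d_k$ with integers $d_i\leq N$ satisfying $\log d_i=\frac1k\log n+O(U^{-A}\log y)$.
\item Under the hypothesis of Theorem \ref{zeroone}\textup{(ii)}, $n$ is not a product of $k$ integers up to $N$.
\end{enumerate}
\end{prop}

It is enough to treat an arbitrary sequence of typical integers $n$, one for each triple. We regard the $\Omega(n)$ prime factors of $n$, counted with multiplicity, as distinct \emph{items}. An item $p$ has \emph{deficiency} $s_p\in[0,\xi)$ and \emph{size} $\xi-s_p=(1-\alpha)\log p$. A \emph{bin} is a set of items. The size or deficiency of a set is the sum over its items, so a bin has product at most $N$ exactly when its size is at most $u\xi$.

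By Lemma \ref{weights} and \eqref{T2}, $\widehat\nu_n(t)\to1/(1-it)$ for every fixed $t$. Hence $\Omega(n)\sim ku$, and the deficiencies have limiting distribution $e^{-s}\dd s$. Their third moment is bounded, so their mean $\bar s$ tends to $1$. These facts persist if $o(ku)$ items are deleted. By \eqref{T1}, the total size is
\begin{equation}\label{total}
\Omega(n)(\xi-\bar s)=ku\xi\,(1+O(U^{-1/2})).
\end{equation}
Since $U^{-1/2}=o(1/\xi)$, it follows that
\begin{equation}\label{count}
\frac{\Omega(n)}k=u+(1+o(1))\frac u\xi.
\end{equation}

\subsection{The obstruction}
Let $\mathcal I$ consist of all but $o(ku)$ of the items, and let $k'\sim k$ be an integer. Write
\[ |\mathcal I|=Jk'+r\quad(0\leq r<k'),\qquad q':=r/k', \]
and suppose $r>0$. Let $\bar s$ now be the mean deficiency in $\mathcal I$, and let $L:=(J+q')(\xi-\bar s)$ be the total size of $\mathcal I$ divided by $k'$. Let $\mathcal I_1$ consist of the $r(J+1)$ smallest items of $\mathcal I$, and let $\bar s_1$ be their mean deficiency. Then
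\begin{equation}\label{excess}
\frac{\operatorname{size}(\mathcal I_1)}r-L=(1-q')(\xi-\bar s)-(J+1)(\bar s_1-\bar s).
\end{equation}

\begin{lem}\label{quantile}
If $u\to\infty$ and $q'\to q_0\in[0,1]$, then
\[ \frac{\bar s_1-\bar s}{1-q'}\to\frac1{\ell(q_0)}, \]
where the limit is $\infty$ if $q_0=0$.
\end{lem}
\begin{proof}
Since $J\sim u\to\infty$, the proportion $|\mathcal I_1|/|\mathcal I|=q'(J+1)/(J+q')$ tends to $q_0$. If $q_0=0$, the least deficiency in $\mathcal I_1$ tends to infinity. If $0<q_0<1$, then $\bar s_1$ tends to the mean of the exponential law on $[\log(1/q_0),\infty)$, which is $1+\log(1/q_0)$. If $q_0=1$, the mean deficiency $\bar s_0$ of $\mathcal I\setminus\mathcal I_1$ tends to $0$, and we use the identity
\[ q'(J+1)(\bar s_1-\bar s)=(1-q')J(\bar s-\bar s_0).\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}\textup{(ii)}]
Take $\mathcal I$ to be the set of all items, and $k'=k$. As $\theta\leq1$, \eqref{theta} and \eqref{count} give $\Omega(n)/k=u+\theta+o(\theta)$. Since $\|u+\theta\|\geq\eps\theta$, we get
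\[ J=\lfloor u+\theta\rfloor,\qquad q'=q+o(\theta),\qquad\min(q',1-q')\gg\theta\gg1/\xi. \]

Suppose that the items can be placed in $k$ bins of size at most $u\xi$. The $r$ bins with the most items hold at least $r(J+1)$ items. Indeed, this is clear if each of them holds more than $J$; otherwise each of the other $k-r$ bins holds at most $J$. Consequently $\operatorname{size}(\mathcal I_1)\leq ru\xi$. By \eqref{total}, the left side of \eqref{excess} is then at most $O(u\xi U^{-1/2})=o((1-q')\xi)$, where we used $u\ll\xi$. Hence
\begin{equation}\label{necessary}
\frac{\bar s_1-\bar s}{1-q'}\geq(1+o(1))\frac\xi{J+1}.
\end{equation}

We may assume that $\theta\to\theta_0$ and $q\to q_0$. If $\theta_0>0$, then $u\to\infty$ and $\xi/(J+1)\to1/\theta_0$. Lemma \ref{quantile} gives $\theta_0\geq\ell(q_0)$, contrary to $0<\theta_0\leq(1-\eps)\ell(q_0)$.

If $\theta_0=0$, then $J+1\leq3u$ and \eqref{necessary} give $\bar s_1-\bar s\gg(1-q')/\theta$. Put $f:=|\mathcal I_1|/|\mathcal I|\geq q'$. The covariance of the deficiency with the indicator of $\mathcal I_1$ is $f(\bar s_1-\bar s)$, and the deficiency has bounded variance. By the Cauchy--Schwarz inequality,
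\[ \bar s_1-\bar s\ll\sqrt{(1-f)/f}\leq\sqrt{(1-q')/q'}. \]
Thus $q'(1-q')\ll\theta^2$, which contradicts $\min(q',1-q')\gg\theta$.
\end{proof}

\subsection{Approximate packings}
When the obstruction is absent, we can first balance the bins roughly.

\begin{lem}\label{rough}
Suppose that $u/\xi\to\theta_0\in(0,\infty)$. Let $\mathcal J$ consist of all but $o(ku)$ of the items, with $|\mathcal J|/k\equiv q_0+o(1)\pmod1$. Assume that either $\theta_0>1$, or $0<q_0<1$ and $\theta_0>\ell(q_0)$. Then, for large $N$, the set $\mathcal J$ can be partitioned into $k$ bins whose sizes are within $3\sqrt\xi$ of their average.
\end{lem}
\begin{proof}
Denote the average by $L_0$. Then $L_0/\xi=|\mathcal J|/k+O(1)\sim u$.

\step{Items of large deficiency.}
By \eqref{T2}, at most $7ku\xi^{-3/2}=o(k)$ items have deficiency above $\sqrt\xi$. We give each such item of $\mathcal J$ its own bin. If its size is $z$, we add $I:=\lceil(L_0-z)/\xi\rceil+1\sim\theta_0\xi$ companions. For the bin to have size $L_0$, the companions should have total deficiency $I\xi-(L_0-z)\in[\xi,2\xi)$.

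Throughout this process only $o(ku)$ items are used. So there remain $\gg ku$ items with deficiency in $[0,1/(2\theta_0)]$, and $\gg ku$ with deficiency in $[3/\theta_0,4/\theta_0]$. Taking all $I$ companions of the first kind gives too small a total, and taking all of the second kind gives too large a total. Exchanging one item at a time, we obtain a bin of size $L_0+O(1)$.

Each of these $o(k)$ bins holds $|\mathcal J|/k+O(1)$ items. Let $\mathcal I$ be the set of remaining items and $k'$ the number of remaining bins. In the notation preceding \eqref{excess},
\[ k'\sim k,\qquad|\mathcal I|/k'=|\mathcal J|/k+o(1),\qquad L=L_0+o(1), \]
and all sizes in $\mathcal I$ lie in $[\xi-\sqrt\xi,\xi]$.

\step{Splitting into two groups.}
Suppose that $r>0$. Along a subsequence, $q'$ tends to some $q_1\in[0,1]$. We have $\theta_0>\ell(q_1)$, because either $\theta_0>1$ or $q_1=q_0$. Since $(\xi-\bar s)/(J+1)\to1/\theta_0$, Lemma \ref{quantile} shows that \eqref{excess} is negative. Thus the $r(J+1)$ smallest items of $\mathcal I$ have total size at most $rL$.

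The $r(J+1)$ largest items have total size at least $r(J+1)L/(J+q')\geq rL$. Exchanging one item at a time, we find a group of $r(J+1)$ items whose size is within $\sqrt\xi$ of $rL$. The other $(k'-r)J$ items form a second group, whose size is within $\sqrt\xi$ of $(k'-r)L$. If $r=0$, we use only the second group.

\step{Dealing the items.}
Sort each group by size and deal it cyclically into $r$ or $k'-r$ bins, respectively. Two bins from the same group receive equally many items, and these interlace, so the two sizes differ by at most $\sqrt\xi$. Hence every bin has size within $2\sqrt\xi$ of $L$.
\end{proof}

\subsection{Absorbing the errors}
Put $j:=4A+3$ and $\eta:=4U^{-A}$. A \emph{block} is a set of $j$ items. The next lemma supplies many disjoint blocks of prescribed deficiency.

\begin{lem}\label{blocks}
There is a constant $c>0$ such that the following holds for large $N$. For every $a\in[1,2]$ and every set $\mathcal X$ of at most $cku$ items, some block disjoint from $\mathcal X$ has deficiency within $\eta$ of $a$.
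\end{lem}
\begin{proof}
Let $b\in\{j-2,j-1,j\}$, so that $b\geq4A+1$. On bounded intervals, $\widehat\nu_n(t)$ converges boundedly to $1/(1-it)$. Also $|\widehat\nu_n(t)|^b\ll|F(t)|^b+U^{-b/4}$ for $|t|\leq U^A$, by \eqref{T2}. Lemma \ref{fourier} therefore gives
\begin{equation}\label{L1}
\int_{|t|\leq U^A}\big|\widehat\nu_n(t)^b-(1-it)^{-b}\big|\dd t\to0.
\end{equation}

The functions
\[ \phi_-(z):=(1-z^2)\Big(\frac{\sin z}z\Big)^4,\qquad\phi_+(z):=2\Big(\frac{\sin z}z\Big)^2 \]
satisfy $\phi_-\leq\mathbf 1_{[-1,1]}\leq\phi_+$ and have positive integrals, namely $\pi/6$ and $2\pi$. Each has the form $\phi(z)=\int_{-4}^4g(t)e^{itz}\dd t$ with $g$ continuous and $2\pi g(0)=\int\phi$. By \eqref{L1} and Fourier inversion, uniformly for $a\in\R$,
\[ \int\phi\Big(\frac{s-a}\eta\Big)\dd\nu_n^{*b}(s)=\eta\int_{|t|\leq U^A}g(\eta t)e^{-ita}\widehat\nu_n(t)^b\dd t=\eta\Big(\gamma_b(a)\int\phi+o(1)\Big). \]
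Here $\gamma_b(a):=a^{b-1}e^{-a}/(b-1)!$ for $a\geq0$, and $\gamma_b(a):=0$ otherwise. Thus the number of ordered $b$-tuples of items with total deficiency within $\eta$ of $a$ is $\ll\eta(ku)^b$ for all $a$, and is $\gg\eta(ku)^b$ for $a\in[1,2]$.

Consider the $\gg\eta(ku)^j$ such $j$-tuples for the given $a$. The upper bound with $b=j-1$ shows that $O(|\mathcal X|\eta(ku)^{j-1})$ of them meet $\mathcal X$. The upper bound with $b=j-2$ shows that $O(\eta(ku)^{j-1})$ of them repeat an item. If $c$ is small enough, some tuple does neither.
\end{proof}

We shall use the following theorem of Hall \cite{Hal}: if $z_0,\ldots,z_{k-1}$ are integers whose sum is divisible by $k$, then there are permutations $\mu,\mu'$ of $\{0,\ldots,k-1\}$ with $z_i\equiv\mu(i)-\mu'(i)\pmod k$ for all $i$.

\begin{lem}\label{absorber}
Let $k\geq2$ and $D,H\geq1$ be integers. For $0\leq i<k$, define $a_h(i)\in[0,1]$ by
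\[ a_h(i):=\begin{cases}ik^{-h},&1\leq h\leq H,\\ \mathbf 1_{i<\lfloor k/2\rfloor},&H<h\leq H+D.\end{cases} \]
For any real numbers $e_0,\ldots,e_{k-1}$ with $\sum e_i=0$ and $|e_i|\leq D$, there are permutations $\mu_h,\mu_h'$ of $\{0,\ldots,k-1\}$ such that
\[ \bigg|e_i-\sum_{h=1}^{H+D}\big(a_h(\mu_h(i))-a_h(\mu_h'(i))\big)\bigg|\leq k^{-H}\qquad(0\leq i<k). \]
\end{lem}
\begin{proof}
Round each $k^He_i$ up or down to an integer $z_i$, in such a way that $\sum z_i=0$. Then $|z_i|\leq Dk^H$. By Hall's theorem,
\[ z_i=\mu_H(i)-\mu_H'(i)+kz_i' \]
for some permutations $\mu_H,\mu_H'$ and integers $z_i'$. We have $\sum z_i'=0$ and $|z_i'|<Dk^{H-1}+1$, so $|z_i'|\leq Dk^{H-1}$. Repeating this step, we obtain the permutations for $h=H,\ldots,1$. We are left to represent exactly an integer vector $(t_i)$ with $\sum t_i=0$ and $|t_i|\leq D$.

List each index with $t_i>0$ exactly $t_i$ times in a row, and deal the list cyclically into $D$ sets $S_1,\ldots,S_D$. No set receives an index twice. Do the same for $(-t_i)$, obtaining $S_1',\ldots,S_D'$. The two lists have equal length, so $S_m$ and $S_m'$ are disjoint sets of equal cardinality, and $(t_i)=\sum_m(\mathbf 1_{S_m}-\mathbf 1_{S_m'})$. Adding the same unused indices to both $S_m$ and $S_m'$, we may assume that each has $\lfloor k/2\rfloor$ elements. Then $\mathbf 1_{S_m}$ and $\mathbf 1_{S_m'}$ are rearrangements of $a_{H+m}$.
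\end{proof}

\begin{proof}[Proof of Proposition \ref{factor}\textup{(i)}]
We may assume that $\theta\to\theta_0\in(0,\infty]$ and $q\to q_0\in[0,1]$. By hypothesis, either $\theta_0>1$, or $0<q_0<1$ and $\theta_0>\ell(q_0)$. By \eqref{theta}, $u/\xi\to\theta_0$, and in particular $u\to\infty$. Set
\[ H:=\bigg\lceil\frac{A\log U}{\log k}\bigg\rceil,\qquad D:=\begin{cases}\lceil3\sqrt\xi\,\rceil,&\theta_0<\infty,\\ \lceil\xi\rceil,&\theta_0=\infty.\end{cases} \]
Since $U\leq ku$, we have $H\ll\min(\xi,\log u)$. Hence $D+H=o(u)$ and $D+H\ll\xi$.

\step{Reserving blocks.}
Applying Lemma \ref{blocks} repeatedly, choose pairwise disjoint blocks $\mathcal B_{h,i}$ and $\mathcal B_{h,i}'$, for $1\leq h\leq H+D$ and $0\leq i<k$, with deficiencies within $\eta$ of $1+a_h(i)$ and $2-a_h(i)$, respectively. This is possible because they use only $2j(D+H)k=o(ku)$ items. Let $\mathcal J$ be the set of all other items.

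\step{Packing the other items.}
We claim that $\mathcal J$ can be partitioned into $k$ bins of sizes $L_0+e_i$, with $\sum e_i=0$ and $|e_i|\leq D$. If $\theta_0=\infty$, add the items one at a time to a bin of least current size. Any two bins then differ in size by at most $\xi$. If $\theta_0<\infty$, the number of reserved items is a multiple of $k$, so \eqref{count} gives $|\mathcal J|/k\equiv q_0+o(1)\pmod1$, and Lemma \ref{rough} applies.

\step{Conclusion.}
Take the permutations from Lemma \ref{absorber}, and add to bin $i$ the blocks $\mathcal B_{h,\mu_h(i)}$ and $\mathcal B'_{h,\mu_h'(i)}$ for every $h$. Each reserved block is used exactly once. Bin $i$ receives $2j(D+H)$ new items, of total deficiency
\[ 3(D+H)+e_i+O\big(k^{-H}+(D+H)\eta\big)=3(D+H)+e_i+O(\xi U^{-A}). \]
The error $e_i$ cancels, and the size of the bin becomes
\[ L_0+(2j\xi-3)(D+H)+O(\xi U^{-A}). \]
The main term does not depend on $i$. Let $d_1,\ldots,d_k$ be the products of the bins. Dividing sizes by $1-\alpha=\xi/\log y$, we get $\log d_i=\frac1k\log n+O(U^{-A}\log y)$. Finally, \eqref{T1} and the choice of $A$ give
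\[ \log d_i\leq\log N-U^{-2}+O(U^{-3})\leq\log N.\qedhere \]
\end{proof}

This completes the proof of Theorem \ref{zeroone}.

\subsection{Uniformity in the dimension}
As $k$ varies, $\theta$ takes values in $[u/\log y,\infty)$. It remains to decide whether any of these values is obstructed.

\begin{proof}[Proof of Theorem \ref{curve}]
Note that $u\equiv-\tau+o(1)\pmod1$ and $u/\log y\to w$. If $w>0$, then $u\gg\sqrt{\log N}$, so \eqref{range} holds for every $k\geq2$ when $\eps<1/2$.

\step{Part (i).}
The case $k=1$ is trivial. Take any sequence $k=k(N)\geq2$, and pass to a subsequence with $\theta\to\theta_0$. Then $\theta_0\geq w>W(\tau)\geq\tau$. If $\theta_0>1$, Theorem \ref{zeroone}(i) applies.

Otherwise $\tau>0$, because $W(0)=1$, and so $q\to q_0:=\theta_0-\tau\in(0,1)$. We claim that $\ell(q_0)-q_0<\tau$. This is clear if $\tau>\tau_0$. If $\tau\leq\tau_0$, it follows from $q_0>q_\tau$ and $\ell(1)-1<\tau$. Thus $\theta_0>\ell(q_0)$, and Theorem \ref{zeroone}(i) applies again, with $\eps$ small enough.

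\step{Part (ii), $w>0$.}
We first find $\theta_0>w$ and $q_0\in(0,1)$ with $q_0\equiv\theta_0-\tau\pmod1$ and $\theta_0<\ell(q_0)$. If $w<\tau$, take any $\theta_0\in(w,\tau)$ and $q_0:=1+\theta_0-\tau$; then $\theta_0\leq q_0<\ell(q_0)$. Otherwise $\tau<\tau_0$ and $w<\tau+q_\tau$. In that case take $q_0$ slightly below $q_\tau$ and $\theta_0:=\tau+q_0$; strict concavity gives $\ell(q_0)-q_0>\tau$.

Now let $k:=\lceil e^{u/\theta_0}\rceil$. Since $\theta_0>w$, we have $k\leq y$ for large $N$. Hence $\theta\to\theta_0$ and $q\to q_0$, and Theorem \ref{zeroone}(ii) applies.

\step{Part (ii), $w=0$.}
The dimensions $\lceil y\rceil$ and $\lceil\sqrt y\,\rceil$ both exceed $\log N$, so they satisfy \eqref{range}. The corresponding values of $\theta$ are $\theta_1=u/\log y\to0$ and $\theta_2\sim2\theta_1$. Since
\[ \|u+\theta_1\|+\|u+\theta_2\|\geq\|\theta_2-\theta_1\|\sim\theta_1, \]
one of the two satisfies $\|u+\theta\|\geq\theta/4$. For that one, $\ell(q)\geq\ell(\theta/4)\geq2\theta$ when $N$ is large. Theorem \ref{zeroone}(ii) applies with $\eps=1/4$.
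\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i) and (ii), pass to a subsequence on which $w$ and $\tau$ exist, and apply Theorem \ref{curve}. For $\tau\leq\tau_0$ we have $W(\tau)=\ell(q_\tau)$ and $q_{\tau_0}\leq q_\tau\leq1$, so $\tau_0<W(\tau)\leq1$. In (i), $w>1\geq W(\tau)$. In (ii), $w<\tau_0$, so $w<\tau$ if $\tau\geq\tau_0$, and $w<W(\tau)$ if $\tau<\tau_0$.

For (iii), take $y=N^{1/u}$ with $u=\lceil c^{-1}\sqrt{\log N}\,\rceil-\tau$, so that $w=c^{-2}\in(\tau_0,1)$. Any $\tau\in(\tau_0,w)$ gives \eqref{full}, while $\tau=0$ gives \eqref{empty}.
\end{proof}

\section{Estimating \texorpdfstring{$k_N$}{k\_N}}
Let $\mathcal R$ be the lattice of vectors $\ul c\in\Z^N$ satisfying
\begin{equation}\label{relations}
\sum_{n\leq N}c_n=0,\qquad\sum_{n\leq N}v_p(n)c_n=0\quad(p\leq N).
\end{equation}
A \emph{circuit} is a nonzero element of $\mathcal R$ with coprime entries and minimal support. Let $\Gamma\geq1$ be an upper bound for the absolute values of the entries of all circuits. The following reduction is the method of \cite{NR,GSW}; we include the short argument.

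\begin{lem}\label{reduction}
We have $k_N\leq N^2\Gamma$.
\end{lem}
\begin{proof}
Represent each product of $k$ factors by the lexicographically least $\ul m\in\Z_{\geq0}^N$ with $\sum m_n=k$ for which it equals $\prod n^{m_n}$. A vector $\ul m$ fails to be such a representative exactly when $\ul m\geq\ul c^+$ coordinatewise for some lexicographically positive $\ul c\in\mathcal R$, where $\ul c^+$ is the positive part of $\ul c$.

By \cite[Lemma 4.10]{Stu}, $\ul c=\sum t_i\ul g_i$ with $t_i\geq0$, for at most $N$ circuits $\ul g_i$ whose nonzero entries have the same signs as the corresponding entries of $\ul c$. So $\ul c$ is the sum of $\lfloor t_i\rfloor$ copies of each $\ul g_i$ and of the vector $\sum\{t_i\}\ul g_i\in\mathcal R$. One of these summands is lexicographically positive, and its positive part is at most $\ul c^+$. We may therefore restrict to those $\ul c$ whose entries are bounded by $N\Gamma$.

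By inclusion--exclusion, $M_k(N)$ is a fixed finite signed sum of the quantities $\#\{\ul m\geq\ul b:\sum m_n=k\}$, with $\ul b\in[0,N\Gamma]^N$. Each of these is a polynomial in $k$ for $k\geq N^2\Gamma$.
\end{proof}

The saving comes from the fact that an integer up to $N$ has at most two prime factors above $N^{1/3}$. In a circuit, most such primes merely force two entries to be opposite.

\begin{proof}[Proof of Theorem \ref{khov}]
Let $N$ be large, and put $X:=N^{1/3}$ and $d:=\pi(X)$. By Lemma \ref{reduction}, it suffices to bound the entries of a circuit $\ul c$ by $Ne^{O(d)}$. Let $\mathcal C$ be its support, and put $\deg p:=\sum_{n\in\mathcal C}v_p(n)$. Every proper subset of the columns of \eqref{relations} indexed by $\mathcal C$ is linearly independent.

\step{Large primes.}
Let $\mathcal P$ be the set of primes $p>X$ with $\deg p>0$. Each of them divides at least two elements of $\mathcal C$, by \eqref{relations}. Also $|\mathcal C|\leq|\mathcal P|+d+2$. Let $e(n)\leq2$ count the prime factors of $n$ above $X$, with multiplicity. Then
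\begin{equation}\label{degrees}
\sum_{p\in\mathcal P}(\deg p-2)+\sum_{n\in\mathcal C}(2-e(n))=2|\mathcal C|-2|\mathcal P|\leq2d+4,
\end{equation}
and every term on the left is nonnegative.

If $p\in\mathcal P$ has degree $2$, its equation reads $c_n=-c_{n'}$. Use all these equations to eliminate variables. What remains is an integer system with one-dimensional kernel, whose rows have $\ell^1$-norms at most $N$ for the first equation and at most $\deg p$ for the others. A determinant is bounded by the product of the $\ell^1$-norms of its rows, so Cramer's rule gives
\[ \max_n|c_n|\leq N\prod_{\substack{p\in\mathcal P\\ \deg p\geq3}}\deg p\ \prod_{p\leq X}\max(1,\deg p). \]
Since $t\leq3^{t-2}$ for integers $t\geq3$, the first product is at most $3^{2d+4}$ by \eqref{degrees}.

\step{Small primes.}
Let $Z=2^i\leq X$ with $i\geq1$, and consider the $n\in\mathcal C$ having a prime factor in $(X/Z,2X/Z]$. By \eqref{degrees}, at most $2d+4$ of them have $e(n)\leq1$. Those with $e(n)=2$ are $XZ$-smooth, because $n\leq X^3$. By linear independence, there are at most $\pi(XZ)+2\ll Zd$ of these.

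Every $n\leq N$ has $O(Z)$ prime factors above $X/Z$: at most $6$ if $Z\leq\sqrt X$, and at most $\log_2N\ll Z$ otherwise. Hence
\[ \sum_{X/Z<p\leq2X/Z}\deg p\ll Z^2d. \]
Now $\log\max(1,t)\leq3\log Z+t/Z^3$ for $t\geq0$, and $\pi(2X/Z)\ll d/\sqrt Z$. Therefore
\[ \sum_{X/Z<p\leq2X/Z}\log\max(1,\deg p)\ll\frac{d\log Z}{\sqrt Z}+\frac dZ. \]
Summing over $i$ shows that the second product is $e^{O(d)}$, as required.
\end{proof}

\end{document}
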